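\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\qq{\mathbb{Q}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\PSL{\mathrm{PSL}}
\def\vol{\mathrm{vol}}
\def\st{\mathrm{st}}
\def\eps{\varepsilon}

\begin{document}

\title{Faltings heights of modular Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14G40, secondary 11G18, 11M36}
\keywords{Artin conductor, Faltings height, modular curves, Selberg zeta function.}

\begin{abstract} Let $X$ be one of the modular curves $X_0(N)$, $X_1(N)$, $X(N)$ with $N$ prime to~$6$, and let $g$ be its genus. For squarefree $N$ we determine the stable Faltings height of the Jacobian of $X$ with error $O(N^\eps)$, $O(g^{1/2+\eps})$ and $O(g^{2/3+\eps})$, respectively. For $X_1(N)$ and $X(N)$ the term of order $g$ was not known. We also determine the heights of $J_0(N)$ and $J_1(N)$ over $\qq$ with error $O(g^{1/2+\eps})$, without assuming that $N$ is squarefree.
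\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $X$ be a smooth proper geometrically connected curve of genus $g$ over a number field $K$, with Jacobian $J$. The Faltings height $h(J/K)$ is the Arakelov degree, divided by $[K:\qq]$, of the determinant of the invariant differentials on the N\'eron model of $J$. At the complex places we use the norm
\begin{equation} \label{faltings}
\|\alpha_1\wedge\ldots\wedge\alpha_g\|^2=\det\Big(\frac{i}{2}\int_{X(\cc)}\alpha_k\wedge\overline{\alpha}_l\Big) \, .
\end{equation}
The stable height $h_\st(J)$ is the height over any field where $J$ is semistable. For modular curves these numbers are related to discriminants of Hecke algebras \cite{ul}, and one would like to know how they grow with the level.

For $N$ squarefree and prime to $6$, Abbes-Ullmo \cite{au} and Michel-Ullmo \cite{mu} showed that the Arakelov self-intersection $\overline{\omega}^2$ of the dualising sheaf of $X_0(N)$ is asymptotic to $3g\log N$. Jorgenson-Kramer \cite{jk09} bounded the Faltings delta-invariant and deduced $h_\st(J_0(N))\sim\frac13 g\log N$ from the Noether formula. In the same way Mayer \cite{ma} obtained $h_\st(J_1(N))\sim\frac14 g\log N$ for suitable composite squarefree $N$. The leading term of $\overline{\omega}^2$ was studied for $X(N)$ in \cite{gp}, and for $X_0(N)$ with $N$ not squarefree in \cite{dm}.

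Terms of order $g$ were first obtained by Jorgenson, Kramer, Smajlovi\'c and Spilioti \cite{jkss}. They treat $\overline{\omega}^2$ for $X_0(N)$ with $N$ prime to $6$. When $N$ is also squarefree they treat the height of $J_0(N)$, with error $O(g^{1-1/64+\eps})$. For $J_1(N)$ and $J(N)$ they estimate only the archimedean term of the Noether formula, so that the second-order behaviour of the stable height remains open.

Our aim is to settle this problem for squarefree levels prime to $6$. Let $N\geq5$ be prime to $6$, and let $\Gamma$ be the image in $\PSL_2(\zz)$ of $\Gamma_0(N)$, $\Gamma_1(N)$ or $\Gamma(N)$. Write $d$ for its index, $\nu$ for its number of cusps, $X$ for the modular curve and $J$ for the Jacobian. Put
\[ c=4\zeta'(-1)-\tfrac12\log(2\pi^2)=-2.15\ldots \]

\begin{thm} \label{stable} Assume that $N$ is squarefree. Then for every $\eps>0$:
\[ h_\st(J)=\frac{d}{12}\Big(\sum_{p\mid N}b(p)\log p+c\Big)+O(\nu N^\eps) \, , \]
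where for $J_0(N)$, $J_1(N)$ and $J(N)$, respectively:
\[ b(p)=\frac{p}{3(p+1)} \, , \qquad b(p)=\frac{p(3p-2)}{12(p^2-1)} \, , \qquad b(p)=\frac13-\frac{p-2}{12(p^2-1)} \, . \]
\end{thm}

For the height over $\qq$ we can allow $N$ to have square factors.

\begin{thm} \label{overQ} Let $J$ be $J_0(N)$ or $J_1(N)$. Then for every $\eps>0$:
\[ h(J/\qq)=\frac{d}{12}\Big(\sum_{p^n\|N}a(p^n)\log p+c\Big)+O(\nu N^\eps) \, , \]
where, respectively:
\[ a(p^n)=\frac n3-\frac{p+2-3p^{1-n}}{3(p^2-1)} \, , \qquad a(p^n)=\frac{5n}{12}-\frac{7}{12(p^2-1)} \, . \]
\end{thm}

By the genus formula, $d/12$ may be replaced by $g$ in both theorems. The error is $O(g^{1/2+\eps})$ for $J_0(N)$ and $J_1(N)$, and $O(g^{2/3+\eps})$ for $J(N)$. For $J_0(N)$ with $N$ squarefree it is $O(N^\eps)$. We do not treat levels divisible by $2$ or $3$, nor the stable height at levels that are not squarefree.

For $J_0(N)$ with $N$ squarefree, our coefficients $b(p)$ agree with \cite[Theorem 1.2]{jkss}, but our constant does not: the value stated there is $\frac16-\log\pi-\frac16\log2$. Their expansion of $\overline{\omega}^2$ has the same main terms as the intersection numbers computed below. The difference lies in the asymptotics of the delta-invariant, which they take from a companion paper and which we do not use. Up to a multiple of $\log 2$, it amounts to a change of sign of the term $24\zeta'(-1)-1$ in (\ref{slope}). For this reason we derive the constant in full in Section \ref{isometry}.

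The proof avoids the Arakelov metric. We write the Mumford isomorphism with the hyperbolic metric, and compare the logarithmic dualising sheaf of a model of $X$ with the bundle of modular forms of weight two. This expresses the height through local invariants at the primes dividing $N$ and the derivative $Z'(1)$ of the Selberg zeta function. Freixas \cite{fr} and Freixas-von Pippich \cite{fp} used such a relation in the opposite direction, to evaluate $Z'(1)$. We show in Section \ref{arch} that $\log Z'(1)$ is negligible, derive the formula for the height in Section \ref{formula}, and compute the local invariants in Section \ref{local}.

Line bundles are written additively and may have rational coefficients, and $\langle\ ,\ \rangle$ is the Deligne pairing. We write $\sigma_0(N)$ for the number of divisors of $N$. Implied constants depend only on $\eps$, whose value may change from line to line.

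\section{The archimedean contribution} \label{arch}

\subsection{The norm of the Mumford isomorphism} \label{isometry}

Let $x_1,\ldots,x_r$ be the cusps and elliptic points of $X(\cc)$, of orders $m_i\in\{2,3,\infty\}$. Elliptic points occur only for $\Gamma_0(N)$, and there are at most $2\sigma_0(N)$ of them. Put
\[ D=\sum_i(1-m_i^{-1})\,x_i \, , \qquad L=\omega_X+D \, , \qquad \psi=\sum_i(1-m_i^{-2})\,x_i^*\omega_X \, , \]
and $\lambda=\det H^0(X,\omega_X)$. We give $\lambda$ the norm (\ref{faltings}), and $L$ the norm $\|d\tau\|=2\,\mathrm{Im}\,\tau$, with $\tau$ the coordinate of the upper half plane. On $x_i^*\omega_X$ we put $\|dz\|=1$, where $z$ is the standard local parameter. Thus $z=e^{2\pi i\tau/w}$ at a cusp of width $w$ moved to infinity, and $z=((\tau-\tau_i)/(\tau-\overline{\tau}_i))^{m_i}$ at an elliptic point $\tau_i$.

Adjunction identifies $\psi$ with $\langle2\omega_X+D,D\rangle$. The Mumford isomorphism $12\lambda\cong\langle\omega_X,\omega_X\rangle$ therefore gives an isomorphism $12\lambda+\psi\to\langle L,L\rangle$. Let $\rho$ be the logarithm of its norm, and let $Z(s)$ be the Selberg zeta function of $\Gamma$.

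\begin{prop} \label{norm} We have:
\[ \rho=\frac{d}{12}\big(2-6\log(2\pi^2)\big)-6\log Z'(1)+O(r+\log d) \, . \]
\end{prop}

\begin{proof} The number $\rho$ is defined for every cofinite Fuchsian group. The Riemann-Roch isometry of Freixas-von Pippich \cite{fp}, due to Freixas \cite{fr} in the torsion-free case, states that
\begin{equation} \label{rr}
\rho=-6\log\big(Z'(1)/\vol\big)+\alpha g+\beta+\sum_i\gamma(m_i) \, ,
\end{equation}
where $\vol$ is the hyperbolic volume and the constants $\alpha,\beta,\gamma(m)$ do not depend on the group. Rescaling the norms by constant factors preserves this shape. Since $g=d/12+O(r)$, it suffices to show that $\alpha=2-6\log(2\pi^2)$ in our normalisation. We do so using compact surfaces without marked points.

Give such a surface a smooth conformal metric $|dz|/\|dz\|$, with Laplacian $\Delta$. By Deligne \cite{de} and Gillet-Soul\'e \cite{gs} we have $\rho=-6\log(\det{}'\Delta/\vol)+e(g)$, where $e$ is an affine function of $g$. Two examples determine $e$.

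First take $\pp^1_\zz$ with the metric of the unit sphere. Then $\lambda$ is trivial and $\overline{\omega}^2=2-4\log2$, so $\rho=4\log2-2$. As $\log\det'\Delta=\frac12-4\zeta'(-1)$ and $\vol=4\pi$, we find $e(0)=1-24\zeta'(-1)-8\log2-6\log\pi$.

Next take the flat torus $\cc/(\zz+\tau\zz)$, and put $y=\mathrm{Im}\,\tau$. The Mumford isomorphism sends $(2\pi)^{12}\eta(\tau)^{24}(dz)^{12}$ to $\pm1$, so $\rho=-\log((2\pi)^{12}|\eta|^{24}y^6)$. As $\det'\Delta/\vol=y|\eta|^4$, we find $e(1)=-12\log2\pi$. Hence:
\begin{equation} \label{slope}
e(1)-e(0)=24\zeta'(-1)-1-4\log2-6\log\pi \, .
\end{equation}

Now let $g\geq2$. In curvature $-1$ one has $\log\det'\Delta=\log Z'(1)+(g-1)(4\zeta'(-1)-\frac12+\log2\pi)$, see \cite{sar}. Our metric has curvature $-4$. This multiplies the eigenvalues by $4$, and adds $-\frac13(g+2)\log4$ to $\log\det'\Delta$. We obtain
\[ \alpha=e(1)-e(0)-6\big(4\zeta'(-1)-\tfrac12+\log2\pi\big)+4\log2=2-6\log(2\pi^2) \, . \qedhere \]
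\end{proof}

\subsection{The Selberg zeta function}

We estimate $Z'(1)$ with the heat kernel, as is done in \cite{jk01} for the constant term of $Z'/Z$ at $s=1$.

\begin{prop} \label{selberg} We have $\log Z'(1)=O(\nu N^\eps)$.
\end{prop}

\begin{proof} Consider the hyperbolic part of the heat trace:
\[ \Theta(t)=\frac{e^{-t/4}}{\sqrt{4\pi t}}\sum_\gamma\mathrm{fix}(\gamma)\,\frac{\ell_0(\gamma)}{2\sinh(\ell(\gamma)/2)}\,e^{-\ell(\gamma)^2/4t} \, . \]
Here $\gamma$ runs over the hyperbolic conjugacy classes of $\PSL_2(\zz)$, the lengths of $\gamma$ and of its primitive root are $\ell(\gamma)$ and $\ell_0(\gamma)$, and $\mathrm{fix}(\gamma)$ is the number of cosets of $\Gamma$ fixed by $\gamma$. Termwise integration gives $\log Z(s)=-\int_0^\infty\Theta(t)e^{-s(s-1)t}\,dt/t$ for $s>1$. Letting $s\to1$, which is justified by (\ref{large}) below, we get
\begin{equation} \label{integral}
\log Z'(1)=-\int_0^1\Theta(t)\frac{dt}{t}-\int_1^\infty(\Theta(t)-1)\frac{dt}{t}+O(1) \, .
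\end{equation}

We first treat large $t$. Let $\lambda_j$ be the discrete eigenvalues and $\Phi$ the scattering determinant of $\Gamma$. For $t\geq1$ the trace formula \cite[Theorem 10.2]{iw} gives
\[ \Theta(t)=\sum_je^{-\lambda_jt}-\frac1{4\pi}\int_{-\infty}^\infty\frac{\Phi'}{\Phi}(\tfrac12+ix)\,e^{-(1/4+x^2)t}\,dx+O(de^{-t/4}) \, . \]
The last term collects the identity, elliptic and parabolic terms and the trace of the scattering matrix at $\frac12$.

We claim that $-\Phi'/\Phi\geq-4$ on the critical line. By \cite[Chapter 11]{iw}, its value at $\frac12+ix$ is $2\log b_1$ plus the sum of $(1-2\,\mathrm{Re}\,s)/|\frac12+ix-s|^2$ over the poles $s$ of $\Phi$. Here $b_1^{-2s}$ is the first term of the Dirichlet series of $\Phi$, and $b_1\geq1$ for subgroups of $\PSL_2(\zz)$. For a congruence subgroup the only pole with $\mathrm{Re}\,s>\frac12$ is the simple pole $s=1$. The claim follows.

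With Selberg's bound $\lambda_1\geq3/16$ we can thus write
\[ \Theta(t)=1+\int_{3/16}^\infty e^{-xt}\,d\mu(x)+O(de^{-t/4}) \]
for a positive measure $\mu$. Since $\mathrm{fix}(\gamma)\leq d$ we have $\Theta(1)=O(d)$, so the integral is $O(d)$ at $t=1$. Therefore:
\begin{equation} \label{large}
\Theta(t)-1=O(de^{-3t/16}) \qquad (t\geq1) \, .
\end{equation}

For smaller $t$ we need a better bound for $\mathrm{fix}(\gamma)$. Lift $\gamma$ to a matrix of trace $k\geq3$. The binary form $Q(v)=\det(v,\gamma v)$ has discriminant $k^2-4$. Let $u$ be its content. We claim that
\begin{equation} \label{fix}
\mathrm{fix}(\gamma)=O(u\nu N^\eps) \, .
\end{equation}
For $\Gamma(N)$, a fixed coset exists only if $\gamma\equiv\pm1 \bmod N$. In that case $N\mid u$ and $\mathrm{fix}(\gamma)=d=N\nu$.

For $\Gamma_1(N)$, the first elementary divisor of $\gamma\mp1$ divides $u$. So the kernel of $\gamma\mp1$ on $(\zz/N)^2$ has at most $uN$ elements, while $\nu\geq\varphi(N)/2$.

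For $\Gamma_0(N)$ we must count the zeros of $Q$ in $\pp^1(\zz/N)$. For odd $p$, a primitive form has at most $2p^{\lfloor n/2\rfloor}$ zeros in $\pp^1(\zz/p^n)$. Hence $\mathrm{fix}(\gamma)\leq\sigma_0(N)uN_1$, where $N_1^2$ is the largest square dividing $N$, while $\nu\geq\varphi(N_1)$. This proves (\ref{fix}).

The classes with given $k$ and $u$ correspond to the classes of primitive forms of discriminant $(k^2-4)/u^2$. By the class number formula, the sum of $\ell_0(\gamma)$ over them is $O(u^{-1}k\log k)$. Summing over $u^2\mid k^2-4$, we see that the sum of $\mathrm{fix}(\gamma)\ell_0(\gamma)$ over the classes of trace $k$ is $O(\nu N^\eps k^{1+\eps})$. We also have $2\sinh(\ell/2)=\sqrt{k^2-4}$ and $\ell\geq2\log(k-1)$. So
\[ \Theta(t)\ll\nu N^\eps\,t^{-1/2}e^{-t/4}\sum_{k\geq2}k^\eps e^{-(\log k)^2/t} \, . \]
This is $O(\nu N^\eps t)$ for $t\leq1$. Comparison with a Gaussian integral shows that it is $O(\nu N^\eps e^{\eps t})$ for $t\geq1$. In (\ref{integral}) we use these bounds for $t\leq6\log d$, and (\ref{large}) beyond. As $d\leq N^3$, the proposition follows.
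\end{proof}

\section{A formula for the height} \label{formula}

\subsection{Preliminaries} \label{prelim}

Let $K$ be $\qq$ in the case of $\Gamma_0(N)$, a number field containing $\zeta_N$ in the case of $\Gamma(N)$, and either of these in the case of $\Gamma_1(N)$. Let $\X^\natural$ be the normalisation of the $j$-line $\pp^1_{O_K}$ in $X_K$. It is smooth over $O_K[1/N]$.

The cusps are described by the Tate curve \cite[Chapter 10]{km}. The completion of $\X^\natural$ along $j=\infty$ is a disjoint union of formal spectra of rings $O_F[[z]]$, one for each closed cusp of $X_K$. Here $F$ is the residue field, and $z^w/q$ is a root of unity, with $w$ the width. If $\zeta_N\in K$ then $F=K$. If $K=\qq$, let $m$ be the order of the intersection of $\mu_N$ with the cyclic group given by the level structure, and put $m'=\gcd(m,N/m)$. Then:
\begin{equation} \label{cusps}
\Gamma_0(N): \ w=\frac{N}{mm'}, \ F=\qq(\zeta_{m'}) \, ; \qquad \Gamma_1(N): \ w=\frac Nm, \ F=\qq(\zeta_m) \, .
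\end{equation}
The one exception is $m=N$ for $\Gamma_1(N)$, where $F$ is the real subfield of $\qq(\zeta_N)$.

\begin{lem} \label{elliptic} For $\Gamma_0(N)$, the scheme $\X^\natural$ is smooth over $\zz$ along the closures of the elliptic points. View these points as sections over a finite extension. Then each meets the others with total finite intersection number $O(1)$, after division by the degree of the extension.
\end{lem}

\begin{proof} Let $W$ be the ring of Witt vectors of $\overline{\mathbb{F}}_p$. If $p\nmid N$, the completed local ring at a point with elliptic curve $E$ is $W[[T]]^H$, where $W[[T]]$ is the deformation ring of $E$ and $H\subset\mathrm{Aut}(E)/\pm1$. This ring is formally smooth over $W$, and the elliptic points passing through the given point are the branch points of the quotient map. For $p\geq5$ the group $H$ is cyclic and tame, so there is at most one branch point. For $p=2,3$ there are only finitely many pairs $(E,H)$ with $H\neq1$.

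If $p\mid N$ and an elliptic point exists, then $p$ splits in its field of complex multiplication. The reduction is ordinary, and the $p$-part of the cyclic subgroup is \'etale or multiplicative. Deforming the isogeny is then the same as deforming its target or its source, and the same description applies.
\end{proof}

Now let $\X\to\X^\natural$ be a projective birational morphism with $\X$ regular or semistable. We assume that it is an isomorphism over $O_K[1/N]$ and near the closure of $D$, which we again call $D$. Let $\omega$ be the relative dualising sheaf of $\X$.

Put $M=\frac16j^*O(1)$. This is the bundle of modular forms of weight two, and we give it the norm $\|f\|=4\pi\,\mathrm{Im}\,\tau\cdot|f|$. On the generic fiber, $f\mapsto f\,dq/q$ is an isometry from $M$ to $L$. Hence
\[ \omega+D=M+V \]
for a vertical $\qq$-divisor $V=\sum_\wp V_\wp$. Near a cusp, $\omega+D$ equals $\mathfrak{d}_{F/K}^{-1}\,dz/z$, with $\mathfrak{d}_{F/K}$ the different, and $dq/q=w\,dz/z$. So near that cusp:
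\begin{equation} \label{V}
V=\mathrm{div}(w\,\mathfrak{d}_{F/K}) \, .
\end{equation}
Compare \cite{cns} for $X_0(N)$. Every component of a fiber of $\X^\natural$ meets a cusp. In particular $V_\wp=0$ for $\wp\nmid N$.

Let $\delta_\wp$ be the valuation of the Mumford discriminant. In other words, the Mumford isomorphism extends to
\[ 12\det R\Gamma(\X,\omega)\cong\langle\omega,\omega\rangle+\sum_\wp\delta_\wp\,\wp \, . \]
If $\X$ is semistable, $\delta_\wp$ is the sum of the thicknesses of the geometric nodes. Suppose that $\X$ is regular. It has a section, given by a rational cusp. The theorem of Saito \cite[Theorem 1]{sa}, together with \cite[Proposition 1]{liu}, then gives
\begin{equation} \label{saito}
\delta_\wp=f_\wp+n_\wp-1 \, ,
\end{equation}
where $f_\wp$ is the conductor exponent of $J$ and $n_\wp$ is the number of geometric components of the fiber.

With $e_\wp$ the absolute ramification index, we define the local invariant
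\[ t_\wp=\frac1{e_\wp}\big(\delta_\wp+2(M,V_\wp)+V_\wp^2\big) \, , \]
the intersection numbers being geometric. For semistable $\X$ it is unchanged by extension of the base.

\subsection{The formula}

\begin{prop} \label{height} For $\X$ as above:
\[ 12\,h(J/K)=\sum_{p\mid N}\sum_{\wp\mid p}\frac{[K_\wp:\qq_p]}{[K:\qq]}\,t_\wp\log p+cd+O(\nu N^\eps) \, . \]
\end{prop}

\begin{proof} We divide all Arakelov degrees by the degree of the field. The identity component of the N\'eron model is $\mathrm{Pic}^0_{\X/O_K}$ by \cite[Sections 9.5 and 9.7]{blr}. So $h(J/K)$ is the degree of $\det R\Gamma(\X,\omega)$. Let $R$ be the degree of $\langle2\omega+D,D\rangle$ with the norm of $\psi$. Taking degrees in the Mumford isomorphism, we find
\[ 12\,h(J/K)+R=\overline{M}^2+\sum_{p\mid N}\sum_{\wp\mid p}\frac{[K_\wp:\qq_p]}{[K:\qq]}\,t_\wp\log p+\rho \, . \]
By the theorem of Bost and K\"uhn \cite[Theorem 6.1]{ku} and the projection formula,
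\[ \overline{M}^2=4d\big(\tfrac12\zeta(-1)+\zeta'(-1)\big)=d\big(4\zeta'(-1)-\tfrac16\big) \, . \]
Propositions \ref{norm} and \ref{selberg} then give $\overline{M}^2+\rho=cd+O(\nu N^\eps)$.

It remains to bound $R$. The restriction of $2\omega+D$ to a closed cusp is $\mathfrak{d}_{F/K}^{-2}\,dz$, with $\|dz\|=1$. As $\mathfrak{d}_{F/K}$ divides $N$, the cusps contribute at most $2\nu\log N$ in absolute value.

Let $x$ be an elliptic point of order $m$. Let $\psi_x$ be the degree of $x^*\omega$, and let $I_x$ be the finite intersection number of $x$ with the rest of $D$. Then $x$ contributes $(1-m^{-2})\psi_x+(1-m^{-1})I_x$ to $R$, and $I_x=O(1)$ by Lemma \ref{elliptic}. Restricting $\omega+D=M+V$ to $x$ gives
\[ \psi_x/m+I_x=\widehat{\deg}\,x^*\overline{M}+(x,V)+O(1) \, . \]
The first term on the right is bounded, because $j(x)\in\{0,1728\}$. The second is $O(\log N)$ by (\ref{V}). So $\psi_x=O(\log N)$, and $R=O(\nu N^\eps)$.
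\end{proof}

\section{Local invariants} \label{local}

\subsection{Intersection numbers}

Fix $p^n\|N$ and work over $W=W(\overline{\mathbb{F}}_p)$. Write the special fiber of $X_0(p^n)$ as $C_0+\cdots+C_n$. Here $C_a$ is the component, taken with its multiplicity, on which the cyclic group generically has \'etale quotient of order $p^a$. We also write $C_a$ for its pullback to any finite cover. Put $\theta_0=\theta_n=1$ and $\theta_a=1-1/p$ for $0<a<n$.

\begin{lem} \label{numbers} On a finite cover of $X_0(p^n)$ of degree $d$ over the $j$-line we have, for $a\neq b$:
\[ (M,C_a)=\frac d{12}\cdot\frac{2\theta_ap^{a+1-n}}{p+1} \, , \qquad (C_a,C_b)=\frac d{12}\cdot\frac{p-1}{p+1}\,\theta_a\theta_b\,p^{1-|a-b|} \, . \]
\end{lem}

\begin{proof} By the projection formula it suffices to treat one cover. Add a rigid level structure prime to $p$, of index $d'$. Then $d=d'p^{n-1}(p+1)$, the scheme is regular, and there are $(p-1)d'/12$ supersingular points. By \cite[Section 13.4]{km} the components meet only at these points, where the fiber has the equation
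\[ (x-y^{p^n})\,(x^{p^n}-y)\prod_{0<a<n}\big(x^{p^{a-1}}-y^{p^{n-a-1}}\big)^{p-1}=0 \, . \]
So $C_a$ has degree $d'\theta_ap^a$ over the $j$-line, and the local intersection number of $C_a$ and $C_b$ is $\theta_a\theta_bp^{n-|a-b|}$.
\end{proof}

\subsection{Proof of Theorem \ref{overQ}}

We take $K=\qq$ and let $\X$ be the minimal resolution of $\X^\natural$. By Proposition \ref{height} it suffices to prove that $t_p=d\,a(p^n)+O(\nu N^\eps)$.

We first show that the resolution can be neglected. Over $W$, the scheme $\X^\natural$ is the quotient of the regular model for $\Gamma\cap\Gamma(3)$ by a group of order dividing $24$. It is regular at the cusps. Since $p\geq5$, the stabilisers at other points are tame and cyclic of order at most $6$. Each singularity is therefore resolved by a Hirzebruch-Jung chain, out of a finite list. It changes $n_p$ and $V_p^2$ by $O(1)$, and it does not change $(M,V_p)$.

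There are $O(\nu N^\eps)$ singular points. For $\Gamma_0(N)$, at most $2(n+1)\sigma_0(N)$ points have a non-trivial stabiliser. For $\Gamma_1(N)$ there are none unless $N=p^n$. In that case at most $3N$ points are supersingular or have $j\in\{0,1728\}$. At the remaining points a non-trivial stabiliser is generated by $-1$. This element fixes the reduced component under $C_0$ pointwise, so it is a reflection and the quotient is regular. Finally, the fiber of $\X^\natural$ has at most $\nu$ components, by the description of the cusps. Using (\ref{saito}) we conclude that
\[ t_p=f_p+2(M,V_p)+V_p^2+O(\nu N^\eps) \, , \]
where $V_p$ is now taken on $\X^\natural$.

Next we compute $f_p$. Let $g_k$ be the genus of the modular curve of the same type and of level $Np^{k-n}$. Let $s_i$ be the dimension of the space of $p$-new cusp forms of weight two and level $Np^{i-n}$. Then $g_k=\sum_{i\leq k}(k-i+1)s_i$. By Carayol's theorem \cite{ca}, the conductor of the Galois representation of a newform is its level. Hence:
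\[ f_p=\sum_{i\leq n}i(n-i+1)s_i=ng_n-2\sum_{k<n}g_k \, . \]
Each $g_k$ is one twelfth of the corresponding index, up to $O(\nu N^\eps)$. So up to the same error, $f_p$ is $d/12$ times
\begin{equation} \label{conductor}
n-\frac2{p-1}+\frac{4p^{1-n}}{p^2-1} \quad\text{for }\Gamma_0(N) \, , \qquad n-\frac2{p^2-1} \quad\text{for }\Gamma_1(N) \, .
\end{equation}

Now write $V_p=\sum v_aC_a$ and put $\xi=1/(p-1)$. The cusps on $C_a$ are those with $\mathrm{ord}_p\,m=n-a$, and the different of $\qq(\zeta_{p^k})$ has valuation $k-\xi$ for $k\geq1$. So (\ref{cusps}) and (\ref{V}) determine the $v_a$.

For $\Gamma_1(N)$ we find $v_n=n$ and $v_a=n-\xi$ for $a<n$. If $N=p^n$, then $v_0$ must be lowered by $1/\varphi(N)$. This changes $t_p$ by $O(d/\varphi(N))=O(N)$, which we may ignore. Thus $V_p$ is $n-\xi$ times the fiber plus $\xi C_n$. Lemma \ref{numbers} gives $(M,C_n)=\frac d{12}\cdot\frac{2p}{p+1}$ and $C_n^2=-\frac d{12}\cdot\frac{p-1}{p+1}$, so that
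\[ 2(M,V_p)+V_p^2=\frac d{12}\Big(4n-\frac5{p^2-1}\Big) \, . \]
Adding (\ref{conductor}) we obtain the stated value of $a(p^n)$.

For $\Gamma_0(N)$ we find $v_0=0$, $v_n=n$ and $v_a=a-\xi$ for $0<a<n$. Lemma \ref{numbers} gives
\[ 2(M,V_p)=\frac d{12}\Big(4n-\frac4{p+1}-\frac{8(1-p^{1-n})}{p^2-1}\Big) \, . \]
For the self-intersection we use $(V_p,C_a)=\sum_b(v_b-v_a)(C_a,C_b)$ and the identity
\[ \sum_{0<k<l}(1-p^{-1})\,kp^{-k}+(l+\xi)p^{-l}=\xi \qquad (l\geq1) \, , \]
which follows by induction on $l$. For $0<a<n$ they yield
\[ (V_p,C_a)=\frac d{12}\cdot\frac{2(p-1)p^{-a}}{p+1} \, , \qquad (V_p,C_n)=\frac d{12}\Big(\frac{2p^{1-n}}{p+1}-1\Big) \, . \]
Multiplying by $v_a$ and summing, we get $V_p^2=\frac d{12}\big(\frac2{p+1}-n\big)$. Hence:
\[ 2(M,V_p)+V_p^2=\frac d{12}\Big(3n-\frac{2(p+3-4p^{1-n})}{p^2-1}\Big) \, . \]
This agrees with the local term of $\overline{\omega}^2$ found by another method in \cite[Theorem 1.1]{jkss}. Adding (\ref{conductor}) completes the proof. \qed

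\subsection{Proof of Theorem \ref{stable}}

For squarefree $N$ the Jacobian $J_0(N)$ is semistable over $\qq$. So this case is Theorem \ref{overQ} with $n=1$.

In the other two cases we construct, for each $p\mid N$, a semistable model over a finite extension of $W$ with local invariant $d\,b(p)+O(1)$. For $K$ large enough these models glue with the smooth model over $O_K[1/N]$ to a model $\X$ as in Section \ref{prelim}. The theorem then follows from Proposition \ref{height}.

Assume first that $N\neq p$. The level structure away from $p$ is then rigid, since $N/p\geq5$. Let $d'$ be its index, and let $s=(p-1)d'/12$ be the number of supersingular points.

For $\Gamma_1(N)$ we have $d=(p^2-1)d'$. Over $W[\zeta_p]$ the scheme $\X^\natural$ is regular and semistable. Its fiber consists of two Igusa curves crossing at $s$ points \cite[V.2]{dr}. The cusps are rational, so (\ref{V}) shows that $V_\wp$ is the pullback of $C_1$. By Lemma \ref{numbers}:
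\[ t_\wp=\frac s{p-1}+\frac d{12}\Big(\frac{4p}{p+1}-\frac{p-1}{p+1}\Big)=\frac d{12}\cdot\frac{p(3p-2)}{p^2-1} \, . \]

For $\Gamma(N)$ we have $d=p(p^2-1)d'$. Over $W[\zeta_p]$ the scheme $\X^\natural$ is regular. Its fiber consists of $p+1$ smooth Igusa curves, meeting only at the supersingular points \cite[Sections 13.7 and 13.8]{km}. At such a point $\X^\natural$ has an equation $\pi=f(x,y)$, where $\pi$ is a uniformiser and $f$ has initial form $x^py-xy^p$. All cusps have width $N$, so $V_\wp=\mathrm{div}(p)$ on this model.

Adjoin $\varpi=\pi^{1/(p+1)}$, so that the ramification index becomes $p^2-1$. Each supersingular point now has as tangent cone the cone over the smooth plane curve $\varpi^{p+1}=x^py-xy^p$. Blowing up these points gives a regular semistable model, as in \cite{ed90} and \cite{bw}. Each exceptional curve $B$ carries $p+1$ nodes and has $B^2=-(p+1)$. By adjunction its discrepancy is $2-(p+1)$. So $V_\wp=\mathrm{div}(p)-(p-1)\sum B$, and
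\[ t_\wp=\frac d3+\frac{s(p+1)-s(p-1)^2(p+1)}{p^2-1}=\frac d{12}\Big(4-\frac{p-2}{p^2-1}\Big) \, . \]

Finally let $N=p$. The constructions above apply to $\Gamma_1(p)\cap\Gamma(3)$ and $\Gamma(p)\cap\Gamma(3)$, with $d'=12$. In both cases they give a semistable model $\Y$ with $\delta_\wp/e_\wp=1$. The group $G=\mathrm{SL}_2(\mathbb{F}_3)$ acts on $\Y$, and $\X=\Y/G$ is a semistable model of $X$. The thickness of a node is multiplied by at most $|G|$ in the quotient, so $\delta_\wp/e_\wp=O(1)$ for $\X$.

The order of $G$ is prime to $p$ and the fiber of $\Y$ is reduced. So $\Y\to\X$ is \'etale in codimension one away from the cusps, and it is tame along the cusps. Therefore $\omega+D$ pulls back to the corresponding sheaf on $\Y$, and so does $V$. It follows that $(2(M,V_\wp)+V_\wp^2)/d$ has the same value for $\X$ and for $\Y$. Hence $t_\wp=d\,b(p)+O(1)$. \qed

\subsection{Example}

We check the two theorems against each other for $J=J_1(N)$, with $N$ squarefree and composite. They say that the coefficient of $\log p$ in $h(J/\qq)-h_\st(J)$ has main term
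\[ \frac d{12}\big(a(p)-b(p)\big)=\frac{d'}{12}\cdot\frac{(p-2)(p+3)}6 \, . \]
This coefficient can also be read off from the action of inertia on the semistable fiber over $W[\zeta_p]$, by \cite{ed92}. Inertia acts trivially on one Igusa curve, and through the diamond operators on the other. The non-trivial eigenspaces in the differentials of the second curve are the spaces of cusp forms modulo $p$ of level $N/p$ and weight $k$, for $3\leq k\leq p$. Up to terms coming from the cusps, the space of weight $k$ has dimension $(k-1)d'/12$. Each dimension contributes $(p+1-k)/(p-1)$. The two computations agree, since
\[ \sum_{k=3}^p\frac{(k-1)(p+1-k)}{p-1}=\frac{(p-2)(p+3)}6 \, . \]

\end{document}
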